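# The vanishing discount problem without convexity: convergence for analytic Hamiltonians, and smooth and polynomial counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the solutions of $\lambda u+H(x,Du)=c$ converge as $\lambda\to0$ when $H$ is coercive but not convex. On the circle and on finite networks they converge for every real-analytic $H$. In dimension $d\ge2$ they converge for every real-analytic pseudoconvex $H$, but can diverge for a strictly quasiconvex $H$ that is polynomial in $p$ and a trigonometric polynomial in $x$. For the multi-well Hamiltonians $F(p)-V(x)$ with large oscillation, a case left open by Gomes, Mitake and Tran, convergence holds for analytic data and can fail for $V\in C^\infty$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Throughout, $H:\mathbb T^d\times\mathbb R^d\to\mathbb R$ is continuous and coercive in $p$, uniformly in $x$. Equations are understood in the viscosity sense. Let $c$ be the critical value, the unique constant for which $H(x,Du)=c$ has a solution. For $\lambda>0$ let $u_\lambda$ be the unique solution of
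$$\lambda u_\lambda+H(x,Du_\lambda)=c. \tag{1}$$
The *vanishing discount problem*, which goes back to Lions, Papanicolaou and Varadhan [LPV], asks whether $u_\lambda$ converges as $\lambda\to0$.

### Known results

* Davini, Fathi, Iturriaga and Zavidovique [DFIZ] proved convergence for convex $H$. See also [MT, IMT].
* Gomes, Mitake and Tran [GMT] proved it for $C^2$ Hamiltonians such that $e^{\kappa H}$ is convex for some $\kappa>0$, under a growth condition. They also treated $H=F(p)-V(x)$ on the circle when $\operatorname{osc}V$ is smaller than the depth of every well of $F$. They state the case of larger oscillation as an open problem [GMT, Remark 4].
* Chen, Fathi, Zavidovique and Zhang [CFZZ], and recently Ni and Zavidovique [NZ], proved convergence for equations $G(x,Du,\lambda u)=c$ with $G$ convex in $p$. They require an expansion of the Lagrangian in the last variable with a single leading exponent. Solving for $\lambda u$, this covers some quasiconvex $H$.
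* Ziliotto [Z] gave a counterexample with a continuous nonconvex $H$ in dimension one. A remark in [NZ] announces counterexamples for the discount $f(r)=\operatorname{sgn}(r)e^{-1/|r|}$. These correspond to quasiconvex Hamiltonians $f^{-1}\circ K$, where $f^{-1}$ is not Hölder continuous.

I know of no earlier smooth counterexample, and of no convergence theorem for nonconvex Hamiltonians of arbitrary shape.

### New results

We call $H$ *quasiconvex* if the sublevel sets of each $H(x,\cdot)$ are convex. It is *strictly quasiconvex* if
$$H(x,tp+(1-t)q)<\max\{H(x,p),H(x,q)\}\qquad(p\ne q,\ 0<t<1).$$
It is *pseudoconvex* if it is $C^1$ and quasiconvex, and every critical point of $H(x,\cdot)$ is a global minimum.

We call $H$ *subanalytic* if its graph over each compact box is a subanalytic set. This includes real-analytic functions and their finite maxima and minima.

**Theorem 1.** *If $d=1$ and $H$ is subanalytic, then $u_\lambda$ converges uniformly as $\lambda\to0$. The same holds on any finite connected network with a continuous, coercive, subanalytic Hamiltonian on each edge. No convexity is assumed.*

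For $H\in C^1$ put $\Sigma=\{H=c\}$ and $v=D_pH$. A *Mather measure* is a probability measure $\mu$ on $\Sigma$ such that
$$\int v\cdot p\,d\mu=0,\qquad \int v\cdot D\varphi(x)\,d\mu=0\quad\text{for all }\varphi\in C^1(\mathbb T^d). \tag{2}$$
We say that $H$ has *finite type* if, for each $(x,p)\in\Sigma$ and each unit vector $e$, there is $k\ge1$ such that $H$ is $C^k$ near $(x,p)$ and $\frac{d^k}{dt^k}H(x,p+te)|_{t=0}\neq0$.

**Theorem 2.** *Let $H$ be pseudoconvex, and assume one of the following:*

1. *$H$ is real-analytic;*
2. *$H$ is strictly quasiconvex and has finite type;*
3. *$d=1$ and $H\in C^2$.*

*Then $u_\lambda$ converges uniformly to the largest subsolution $w$ of $H(x,Dw)=c$ such that $\int w\,d\mu\le0$ for all Mather measures $\mu$.*

For example, case 1 covers $H=|p|^6-3s^2|p|^4+4s^4|p|^2-V(x)$ with $s=\sin x_1$ and $V$ analytic, together with its translates in $p$. No $e^{\kappa H}$ is convex here: at $|p|^2=s^2/2$ the second radial derivative is $-\frac52s^4$, while the first is $O(|s|^5)$.

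**Theorem 3.** *The family $u_\lambda$ fails to converge for each of the following Hamiltonians.*

**(a)** *Let $d\ge2$, $g(x)=\cos x_1$, $a(x)=\sin^2x_1+1-\cos x_2$ and $\xi=(\alpha,1,0,\dots,0)$. Take the strictly quasiconvex Hamiltonian*
$$H=K^3+a(x)K,\qquad K(x,p)=|p-Dg(x)|^4+\xi\cdot(p-Dg(x)), \tag{3}$$
*with $\alpha$ in a suitable dense $G_\delta$ subset of $\mathbb R$.*

**(b)** *Let $F\in C^2(\mathbb R)$ be coercive with exactly three critical points $p_0<p_1<p_2$, all nondegenerate, and with $F(p_0)<F(p_2)$. Let $\eta>0$. Take $H=F(P+p)-V(x)$ for suitable $P\in\mathbb R$ and $V\in C^\infty(\mathbb T)$ with $\operatorname{osc}V<F(p_1)-F(p_2)+\eta$.*

**(c)** *A suitable $C^\infty$ strictly quasiconvex Hamiltonian with $d=1$.*

**(d)** *For any $d\ge2$, a suitable $C^\infty$ pseudoconvex Hamiltonian with $D_pH\neq0$ on $\Sigma$.*

In (b) one may take the quartic with $F'=(p+5)(p^2-1)$. Theorems 1 and 3(b) decide whether convergence persists in the open case of [GMT]. It does for analytic data. For smooth potentials it can fail arbitrarily close to their oscillation threshold.

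The theorems also decide whether convergence always holds in each of the following classes.

| | $d=1$, analytic | $d=1$, $C^\infty$ | $d\ge2$, analytic | $d\ge2$, $C^\infty$ |
|---|---|---|---|---|
| pseudoconvex | yes | yes | yes | no |
| strictly quasiconvex | yes | no | no | no |
| arbitrary | yes | no | no | no |

Theorem 1 does not give a formula for the limit. I also do not know whether finite type can be dropped in case 2 of Theorem 2 when $H\in C^\infty$ and $d\ge 2$.

### Method

The starting point is Pozza's analysis of eikonal equations on networks [P], which builds on [SS, FS]. He works directly with the endpoints $\sigma^-\le\sigma^+$ of the sublevel intervals, allows them to coincide on an arbitrary closed set, and builds subsolutions by a Hopf–Lax formula from integrals of $\sigma^\pm$. Rigidity then has two sources: cycles of zero action, and points where $\sigma^-=\sigma^+$.

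For Theorem 1 we extend this description to nonconvex Hamiltonians and show that it is definable in an o-minimal structure. For Theorem 2 we control the Mather measures near the points where the sublevel set collapses. For Theorem 3(a)–(c) we place competing degenerate points on cycles of zero action.

Several other ideas are borrowed. The use of o-minimality follows the theory of stochastic games [BK, BGV]. The duality in Lemma 7 is in the spirit of [IMT]. Admissible jumps between branches in dimension one are used as in [ATY]. Oscillation on a logarithmic scale is as in [Vi, Z].

## 2. Preliminaries

We normalize $c=0$ and write $\|\cdot\|$ for the supremum norm. The following facts are standard [BCD, LPV]. Equation (1) has a comparison principle. Subsolutions are Lipschitz. The family $(u_\lambda)_{0<\lambda\le1}$ is bounded and equi-Lipschitz, and its cluster points as $\lambda\to0$ solve $H(x,Du)=0$. A *critical subsolution* is a subsolution of this last equation.

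A *network* is a finite connected graph whose edges are copies of $[0,1]$, each with its own Hamiltonian. As in [P, PS], a subsolution is a continuous function that is a subsolution inside each edge. Here $c$ is the least level admitting a subsolution, again normalized to $0$. The function $u_\lambda$ is the maximal subsolution of (1), which is the solution studied in [PS].

The same bounds hold on a network. If $w$ is a critical subsolution, then $w-\max w$ is a subsolution of (1). For $\lambda\le1$, the subsolutions of (1) lying above it are equi-Lipschitz by coercivity. Each has nonpositive minimum, by minimality of $c$. Their supremum is $u_\lambda$, so the family $(u_\lambda)_{0<\lambda\le 1}$ is bounded and equi-Lipschitz.

**Lemma 4.** *Let $f$ be continuous. If $z$ is a subsolution of $H(x,Dz)+\lambda f(x)=0$, then $u_\lambda\ge z-\|z-f\|$. On the torus, if $z$ is a supersolution, then $u_\lambda\le z+\|z-f\|$.*

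*In particular, if $z_\lambda\in C^1(\mathbb T^d)$ and $\|\lambda z_\lambda+H(x,Dz_\lambda)\|=o(\lambda)$, then $\|u_\lambda-z_\lambda\|\to0$.*

*Proof.* Since $z-\|z-f\|\le f$, the function $z-\|z-f\|$ is a subsolution of (1). The second claim is symmetric. For the last, take $f=-H(x,Dz_\lambda)/\lambda$. ∎

## 3. Proof of Theorem 1

We use two published results.

**(O1)** [DM1, DM2] The globally subanalytic sets form an o-minimal structure $\mathbb R_{\rm an}$, contained in the o-minimal structure $\mathbb R_{\rm an,exp}$. In such a structure, sets given by first-order formulas in definable sets are definable. A definable subset of $\mathbb R$ is a finite union of points and intervals, and their number is uniformly bounded in definable families. Definable functions of one variable are piecewise continuous and monotone.

**(O2)** [CLR, CM] If $h(y,x)$ is bounded and definable in $\mathbb R_{\rm an}$ on $Y\times[0,1]$, then $y\mapsto\int_0^1h(y,x)\,dx$ is definable in $\mathbb R_{\rm an,exp}$.

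After rescaling, we regard the circle as one edge with its endpoints identified. Fix a continuous piecewise affine function $f$. On an edge, for $0<\lambda\le1$, set
$$F_\lambda(x,p)=H(x,p)+\lambda f(x),\qquad Z_\lambda(x)=\{p:F_\lambda(x,p)\le0\}.$$
These compact sets are uniformly bounded and form a family definable in $\mathbb R_{\rm an}$. By (O1), $Z_\lambda(x)$ has at most $N_0$ components. We list them in increasing order as $[\sigma_j^-(\lambda,x),\sigma_j^+(\lambda,x)]$; some may be points. The functions $\sigma_j^\pm$ are definable.

For each $\lambda$, outside at most $N_1$ points $x$, the number of components is locally constant and the $\sigma_j^\pm(\lambda,\cdot)$ are continuous. The numbers $N_0,N_1$ do not depend on $\lambda$. Put $N=N_0(N_1+1)$.

A *corridor* for $F_\lambda$ consists of points $0=t_0<\dots<t_n=1$, with $n\le N$, and indices $j_1,\dots,j_n$, subject to two conditions.

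* On $(t_{i-1},t_i)$ the functions $\sigma^\pm:=\sigma^\pm_{j_i}(\lambda,\cdot)$ are defined and continuous.
* At each $t=t_i$ with $0<i<n$,
$$F_\lambda(t,p)\le0\quad\text{whenever}\quad\sigma^-(t+)\le p\le\sigma^+(t-). \tag{4}$$

The one-sided limits exist by (O1). On the circle we also impose (4) at the identified endpoints.

**Lemma 5.** *A continuous function $z$ on the edge, or on the circle, is a subsolution of $F_\lambda(x,z')=0$ if and only if it is Lipschitz and $\sigma^-\le z'\le\sigma^+$ a.e. for some corridor.*

*Proof.* Suppose $z'$ lies in a corridor. Any $p$ in the superdifferential of $z$ at a point $t$ satisfies $\sigma^-(t+)\le p\le\sigma^+(t-)$. Hence $F_\lambda(t,p)\le0$, by (4) at partition points and by the definition of $\sigma^\pm$ elsewhere.

Conversely, let $z$ be a subsolution. Then $z$ is Lipschitz and $z'(x)\in Z_\lambda(x)$ a.e. Let $I$ be one of the at most $N_1+1$ open intervals on which the components vary continuously. Let $m(x)$ be the midpoint of the gap between two given consecutive components.

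Since $F_\lambda(x,m(x))>0$, the function $z-\int m$ has no local maximum in $I$. It is therefore nonincreasing up to some point and nondecreasing afterwards, where either part may be empty. Thus $z'$ crosses each gap at most once. It follows that $I$ splits into at most $N_0$ intervals, on each of which $z'$ lies a.e. in a single component.

It remains to check (4). Both intervals $[\sigma^-(t\pm),\sigma^+(t\pm)]$ lie in $Z_\lambda(t)$ by continuity. If $p$ violates (4), it belongs to neither, so $\sigma^+(t+)<p<\sigma^-(t-)$. Then $z(x)-px$ has a local maximum at $t$, which contradicts $F_\lambda(t,p)>0$. ∎

**Lemma 6.** *For $\delta>0$, the set*
$$\Lambda=\{\lambda\in(0,1]:\ F_\lambda(x,z')=0\text{ has a subsolution }z\text{ with }\|z-f\|\le\delta\}$$
*is a finite union of points and intervals.*

*Proof.* Choose a value within $\delta$ of $f$ at each vertex, and a corridor on each edge. On an edge, let $f^\pm$ equal $f\pm\delta$ in the interior and the chosen values at the endpoints. Define
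$$S(x,y)=\int_x^y\sigma^+\quad(x\le y),\qquad S(x,y)=-\int_y^x\sigma^-\quad(y\le x).$$
Since $\sigma^-\le\sigma^+$, the function $S$ satisfies the triangle inequality. A function $z$ is Lipschitz with $\sigma^-\le z'\le\sigma^+$ a.e. exactly when $z(y)-z(x)\le S(x,y)$ for all $x,y$.

Such a $z$ with $f^-\le z\le f^+$ exists if and only if
$$f^-(y)\le f^+(x)+S(x,y)\qquad\text{for all }x,y\in[0,1]. \tag{5}$$
Necessity is clear. For sufficiency, take the Hopf–Lax function $z(y)=\inf_x\{f^+(x)+S(x,y)\}$.

By Lemma 5, $\lambda\in\Lambda$ if and only if there are vertex values and corridors for which (5) holds on every edge. There are finitely many choices of the discrete data $n,j_1,\dots,j_n$. For each choice, being a corridor is a first-order condition on $(\lambda,t_1,\dots,t_{n-1})$ in $\mathbb R_{\rm an}$. By (O2), $S$ is definable in $\mathbb R_{\rm an,exp}$ as a function of these parameters and of $(x,y)$. So $\Lambda$ is definable in $\mathbb R_{\rm an,exp}$, and (O1) applies. ∎

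*Proof of Theorem 1.* Let $u_{\lambda_n}\to u$ with $\lambda_n\to0$, and let $\varepsilon>0$. Choose a continuous piecewise affine $f$ with $\|f-(u-\varepsilon)\|\le\varepsilon/2$, and take $\delta=2\varepsilon$.

For large $n$ we have $f\le u_{\lambda_n}\le f+2\varepsilon$. Then $u_{\lambda_n}$ is a subsolution for $F_{\lambda_n}$, and so $\lambda_n\in\Lambda$. By Lemma 6, $\Lambda$ contains an interval $(0,\lambda_*)$. Lemma 4 gives
$$u_\lambda\ge f-4\varepsilon\ge u-6\varepsilon\qquad(0<\lambda<\lambda_*).$$
Hence every cluster point is at least $u$. Since $u$ was an arbitrary cluster point, there is only one. ∎

## 4. Proof of Theorem 2

Let $\mathcal F$ be the set of critical subsolutions $w$ such that $\int w\,d\mu\le0$ for all Mather measures $\mu$. The lower bound needs no convexity.

**Lemma 7.** *If $H\in C^1$, then every cluster point $u$ satisfies $u\ge w$ for all $w\in\mathcal F$.*

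*Proof.* Fix $w\in\mathcal F$ and $\varepsilon>0$. Let $\mathcal L$ be the linear space of functions $v\cdot(D\varphi-Np)$, where $\varphi\in C^1(\mathbb T^d)$ and $N\in\mathbb R$. We claim that $w+h<\varepsilon$ on $\Sigma$ for some $h\in\mathcal L$.

Otherwise, $w-\varepsilon+\mathcal L$ is disjoint in $C(\Sigma)$ from the open cone of strictly negative functions. The Hahn–Banach theorem then gives a probability measure $\mu$ on $\Sigma$ that annihilates $\mathcal L$ and has $\int w\,d\mu\ge\varepsilon$. This is a Mather measure, contrary to $w\in\mathcal F$.

Take $h=v\cdot(D\varphi-Np)$ as in the claim, and put $z=(1-\lambda N)w+\lambda\varphi-2\varepsilon$. For small $\lambda$, the superdifferential of $z$ at $x$ consists of the vectors $q=p+\lambda(D\varphi-Np)$ with $p\in D^+w(x)$. Uniformly on the compact set $\{H\le0\}$,
$$\lambda z(x)+H(x,q)=H(x,p)+\lambda\big(w(x)+h(x,p)-2\varepsilon\big)+o(\lambda).$$
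Where $w+h<\varepsilon$, this is at most $-\lambda\varepsilon+o(\lambda)$. The rest of $\{H\le0\}$ is compact and disjoint from $\Sigma$, so $H$ is bounded there by a negative constant. Thus $z$ is a subsolution of (1) for small $\lambda$, and $u\ge w-2\varepsilon$. ∎

It now suffices to show that every cluster point belongs to $\mathcal F$. We use an asymptotic form of the tangent plane inequality.

**(T)** There are a constant $C_0$ and, for each $(x,p)\in\Sigma$, a function $\omega_{x,p}:[-1,1]\to[0,C_0]$ with $\omega_{x,p}(r)\to0$ as $r\to0$, such that
$$v(x,p)\cdot(q-p)\le r+|r|\,\omega_{x,p}(r)\qquad\text{whenever }H(x,q)=r\in[-1,1].$$

We do not require $\omega_{x,p}\to0$ uniformly in $(x,p)$. This allows for points where the sublevel set collapses.

**Lemma 8.** *If $H\in C^1$ satisfies (T), then every cluster point belongs to $\mathcal F$.*

*Proof.* Let $\mu$ be a Mather measure. Let $u_\lambda^k$ be the mollification of $u_\lambda$ at scale $1/k$, and set
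$$Q_\lambda(x,p)=\lambda^{-1}\limsup_{k\to\infty}\ v(x,p)\cdot\big(Du_\lambda^k(x)-p\big).$$
By (2) and the reverse Fatou lemma, $\int Q_\lambda\,d\mu\ge0$.

The vector $Du_\lambda^k(x)$ is an average of gradients at differentiability points $y$ near $x$, and at these points $H(y,Du_\lambda(y))=-\lambda u_\lambda(y)$. By compactness, $\lambda Q_\lambda(x,p)\le v(x,p)\cdot(q-p)$ for some $q$ with $H(x,q)=-\lambda u_\lambda(x)$. For small $\lambda$, (T) therefore gives
$$Q_\lambda(x,p)\le-u_\lambda(x)+|u_\lambda(x)|\,\omega_{x,p}(-\lambda u_\lambda(x)).$$
The right side is uniformly bounded. If $u_{\lambda_n}\to u$, it tends pointwise to $-u(x)$. A second application of the reverse Fatou lemma gives $\int u\,d\mu\le0$. ∎

**Lemma 9.** *Let $H\in C^1$ be quasiconvex and of finite type, and suppose that*
$$(x,p)\in\Sigma,\quad q\ne p,\quad H(x,q)\le0\quad\Longrightarrow\quad v(x,p)\cdot(q-p)<0. \tag{6}$$
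*Then (T) holds.*

*Proof.* For $r\neq0$, let $\omega_{x,p}(r)$ be the supremum of $(v\cdot(q-p)-r)^+/|r|$ over all $q$ with $H(x,q)=r$. Set it to $0$ if $r=0$ or if there is no such $q$. By (6), the inequality in (T) also holds for $r=0$, and $\omega_{x,p}(r)\le1$ for $r<0$.

*Pointwise limit.* Fix $(x,p)\in\Sigma$. If $v=0$, then $H(x,\cdot)\ge0$ by (6), so $\omega_{x,p}=0$.

Let $v\ne0$, and suppose that $\omega_{x,p}$ does not tend to $0$. Then there are $\eta>0$ and $q_n$ with $0\neq r_n=H(x,q_n)\to0$ and
$$v\cdot(q_n-p)\ge b_n:=r_n+\eta|r_n|.$$
By (6) and compactness, $q_n\to p$. The point $q_n'=q_n-b_nv/|v|^2$ satisfies $v\cdot(q_n'-p)\ge0$. But $H(x,q_n')=r_n-b_n+o(|r_n|)<0$ for large $n$, contradicting (6).

*Uniform bound.* Suppose that there are $(x_n,p_n)\in\Sigma$ and $q_n$ with $r_n=H(x_n,q_n)\in(0,1]$ and
$$v(x_n,p_n)\cdot(q_n-p_n)>n\,r_n. \tag{7}$$
The left side is bounded, so $r_n\to0$. Pass to a subsequence along which $(x_n,p_n)\to(x,p)$ and $(q_n-p_n)/|q_n-p_n|\to e$. By (6), $q_n\to p$.

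Let $f_n(t)=H(x_n,p_n+t(q_n-p_n))$ for $t\in[0,1]$. Then $f_n\ge0$ by (6) and (7), and $f_n\le r_n$ by quasiconvexity.

Take $k$ from the finite type condition at $(x,p,e)$, and let $T_n$ be the Taylor polynomial of $f_n$ at $0$ of degree $k$. Its top coefficient has modulus at least a positive constant times $|q_n-p_n|^k$, whereas $\|f_n-T_n\|=o(|q_n-p_n|^k)$. All norms on polynomials of degree at most $k$ are equivalent, so $\|f_n-T_n\|=o(\|T_n\|)$. Consequently, for large $n$,
$$f_n'(0)=T_n'(0)\le C_k\|T_n\|\le2C_kr_n.$$
This contradicts (7). ∎

**Case 2 of Theorem 2.** We check (6). Given $p,q$ as there, their midpoint $m$ has $H(x,m)<0$. Hence $v\ne0$, by pseudoconvexity. Quasiconvexity gives $v\cdot(q'-p)\le0$ whenever $H(x,q')\le0$, and so for all $q'$ near $m$. Therefore $v\cdot(m-p)<0$, which is (6). Lemmas 7–9 finish the proof.

**Case 1.** By analyticity and coercivity, $H(x,\cdot)$ is not constant on any segment, so it has finite type. A quasiconvex function that is not strictly quasiconvex is constant on some segment. Thus case 2 applies.

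**Case 3.** Let $u$ be a cluster point. The inequality $\lambda u_\lambda(x)+\min_pH(x,p)\le0$ holds a.e., and hence everywhere. So $\{p:H(x,p)\le0\}$ is a nonempty interval $[\sigma^-(x),\sigma^+(x)]$, and $u\le0$ on the closed set
$$E=\{x:\min_pH(x,p)=0\}.$$
Over $E$ we have $H_p=0$ on $\Sigma$. Off $E$, the set $\Sigma$ consists of the graphs of $\sigma^-<\sigma^+$, on which $H_p<0$ and $H_p>0$ respectively.

If $E=\emptyset$, Lemma 9 applies with $k=1$. Suppose $E\ne\emptyset$. It suffices to show that every Mather measure $\mu$ is concentrated over $E$.

Let $\nu^\pm$ be the $x$-marginals of $(H_p)^\pm\mu$. They give no mass to $E$. By (2), $\nu^+-\nu^-=J\,dx$ for a constant $J$. After the reflection $(x,p)\mapsto(-x,-p)$ if necessary, we have $J\ge0$. Again by (2),
$$0=\int(\sigma^+-\sigma^-)\,d\nu^-+J\int\sigma^+dx.$$
Since $\sigma^+\ge u'$ a.e., both terms are nonnegative. Hence $\nu^-=0$. If $J=0$, then $H_p=0$ holds $\mu$-a.e., and we are done.

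Suppose $J>0$. Then $E$ has Lebesgue measure zero, and
$$\int_{\mathbb T\setminus E}\frac{dx}{H_p(x,\sigma^+(x))}\le\frac1J. \tag{8}$$
Over each component $(a,b)$ of $\mathbb T\setminus E$, the graph of $\sigma^+$ is an orbit segment of $\dot x=H_p$, $\dot p=-H_x$. By (8), the total duration of these segments is finite.

Along them $|\frac d{dt}DH|\le C|DH|$, where $DH=(H_x,H_p)$. So each segment has endpoints $(a,p_a)$ and $(b,p_b)$, at which $DH\ne0$ and $H_p=0$. Since $H(a,\cdot)\ge0$, $H(b,\cdot)\ge0$ and $H$ vanishes on the segment, the mean value theorem gives
$$H_x(a,p_a)<0<H_x(b,p_b). \tag{9}$$
The direction of $DH$ thus turns by at least $\pi$, which takes time at least $\pi/C$. There are therefore finitely many components, and $E$ is finite.

Moreover, $p_b=\sigma^+(b)$. Otherwise some $p>p_b$ would have $H(b,p)=0$ and $H_x(b,p)>0$. Then $\sigma^+(x)>p$ for $x$ slightly less than $b$, contradicting $\sigma^+(x)\to p_b$. In the same way, $p_a=\sigma^+(a)$.

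Each point $y\in E$ is both a left and a right endpoint of components. By (9), $H_x(y,\sigma^+(y))$ is then both negative and positive. So $J>0$ is impossible. ∎

## 5. The polynomial counterexample: proof of Theorem 3(a)

In (3), $K$ is strictly convex in $p$, and $k\mapsto k^3+a(x)k$ is strictly increasing. So $H$ is strictly quasiconvex and coercive. Since $H(x,Dg)=0$, we have $c=0$.

Let $\psi(x,r)$ be the real root $k$ of $k^3+a(x)k=r$. It is continuous, it is odd and increasing in $r$, and $|\psi|\le|r|^{1/3}$. Where $a(x)>0$, we have $|\psi|\le|r|/a(x)$ and $\psi(x,r)/r\to1/a(x)$ as $r\to0$.

We first consider rational $\alpha=m/n$ in lowest terms, with $n\geq 1$.

**Step 1. If $n$ is odd, then $\limsup_{\lambda\to0}u_\lambda(0)\le0$.**

Almost everywhere,
$$\xi\cdot D(u_\lambda-g)\le K(x,Du_\lambda)=-\psi(x,\lambda u_\lambda).$$
The right side is continuous. Mollifying and integrating over the closed orbit $t\mapsto t\xi$ gives
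$$\int_{-\pi n}^{\pi n}\lambda^{-1}\psi\big(t\xi,\lambda u_\lambda(t\xi)\big)\,dt\le0. \tag{10}$$
If $a(t\xi)=0$, then $t=2\pi j$ with $n\mid2jm$. Since $n$ is odd and coprime to $m$, the only such $t$ in $[-\pi n,\pi n]$ is $0$.

Suppose $u_\lambda(0)\ge2\varepsilon>0$ along a sequence $\lambda\to0$. By equi-Lipschitz continuity, $u_\lambda(t\xi)\ge\varepsilon$ for $|t|\le\tau$, with $\tau>0$ fixed. Since $a(t\xi)=O(t^2)$, Fatou's lemma shows that the integral over $|t|\le\tau$ has lower limit at least
$$\int_{-\tau}^\tau\frac{\varepsilon\,dt}{a(t\xi)}=+\infty.$$
On the rest of the orbit $a$ is bounded below by a positive constant, so the integrand is uniformly bounded. This contradicts (10).

**Step 2. If $n$ is even, then $u_\lambda\to g$.**

Let $\delta=\lambda^{1/3}\le1/2$ and $k(x)=\psi(x,\lambda g(x))$, so that $|k|\le\delta$. We claim that
$$k^2+a\ge\delta^2/2.$$
This is clear if $a\ge\delta^2/2$. Otherwise $|g|\ge1/2$, because $g^2+a\ge1$. In that case $\delta^3/2\le|k|(k^2+a)\le\delta(k^2+a)$, which proves the claim.

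By the implicit function theorem, $k$ is smooth. Since $|Dg|\le\sqrt a$, $|Da|\le2\sqrt a$ and $a\ge2\sin^2(x_2/2)$,
$$|Dk|=\frac{|\lambda Dg-k\,Da|}{3k^2+a}\le\frac{3\delta\sqrt a}{\max(a,\delta^2/2)}\le\frac{C\delta}{\delta+|\sin(x_2/2)|}. \tag{11}$$

As $m$ is odd and $n$ is even, $\pi n\xi\equiv(\pi,0,\dots,0)$ on the torus. This translation preserves $a$ and changes the sign of $g$, so it changes the sign of $k$. Therefore
$$\chi(x)=\frac12\int_0^{\pi n}k(x+t\xi)\,dt\qquad\text{satisfies}\qquad\xi\cdot D\chi=-k.$$
The coordinate $x_2$ moves at unit speed along the orbit. So $\|\chi\|=O(\delta)$ and, by (11), $\|D\chi\|=O(\delta|\log\delta|)$.

For $z=g+\chi$ we obtain, uniformly in $x$,
$$K(x,Dz)=-k+|D\chi|^4=-k+o(\lambda).$$
It follows that $H(x,Dz)=-\lambda g+o(\lambda)=-\lambda z+o(\lambda)$. Lemma 4 gives $u_\lambda\to g$, and in particular $u_\lambda(0)\to1$.

**Step 3. Baire's theorem.**

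For fixed $\lambda$, the value $u_\lambda(0)$ depends continuously on $\alpha$, by stability and uniqueness. Hence the sets
$$A_j=\{\alpha:\ u_\lambda(0)<1/j\text{ for some }\lambda<1/j\},$$
$$B_j=\{\alpha:\ u_\lambda(0)>1-1/j\text{ for some }\lambda<1/j\}$$
are open. By Step 1, $A_j$ contains all rationals with odd denominator. By Step 2, $B_j$ contains all rationals with even denominator. Both sets are therefore dense. For $\alpha$ in the dense $G_\delta$ set $\bigcap_j(A_j\cap B_j)$,
$$\liminf_{\lambda\to0}u_\lambda(0)\le0,\qquad\limsup_{\lambda\to0}u_\lambda(0)\ge1.$$
This proves (a). ∎

## 6. The smooth counterexamples

For $t>0$ let $\ell(t)=(2+\sin\log t)/t$. This function is strictly decreasing, lies between $1/t$ and $3/t$, and satisfies $\ell(e^{-2\pi}t)=e^{2\pi}\ell(t)$. The function $e^{-\ell(t)}$ and all its derivatives tend to $0$ as $t\downarrow0$.

For $\rho\in\{1,3\}$, choose $t_0$ with $t_0\ell(t_0)=\rho$, and set
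$$L_n=e^{2\pi n}\ell(t_0),\qquad\lambda_n=e^{-L_n}.$$
The quantity $\ell(t/L_n)/L_n$ is independent of $n$, is strictly decreasing in $t$, and equals $1$ at $t=\rho$. Hence, at an exponential rate in $L_n$,
$$\lambda_n^{-1}e^{-\ell(t/L_n)}\longrightarrow\begin{cases}0,&0<t<\rho,\\ +\infty,&t>\rho.\end{cases} \tag{12}$$
The same holds with $\ell(t)$ replaced by $A/t$, where $A>0$, and the threshold $\rho$ replaced by $A$.

In each example below, the two choices of $\rho$ give different limits of $u_{\lambda_n}$.

### 6.1. Double wells: proof of Theorem 3(b)

Put $m=F(p_2)$ and $M=F(p_1)$. Let
$$\phi_-:[F(p_0),M]\to[p_0,p_1],\qquad\phi_+:[m,\infty)\to[p_2,\infty)$$
be the increasing inverse branches of $F$. They are locally $\frac12$-Hölder. Set
$$J_1=\phi_+(m)-\phi_-(m)>0,\qquad J_2=\phi_+(M)-\phi_-(M)>0,\qquad A=2J_2/J_1.$$
Choose $V\in C^\infty(\mathbb T)$ such that, for small $|x|$,
$$V(x)=m+\operatorname{sgn}(x)\,e^{-A/|x|},\qquad V(\pi+x)=M-\operatorname{sgn}(x)\,e^{-\ell(|x|)}.$$
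We also require $V>m$ on $(0,\pi]$, $V<M$ on $(\pi,2\pi]$, $\min V>F(p_0)$ and $\operatorname{osc}V<M-m+\eta$. These requirements are compatible if the two neighbourhoods are small.

Define $q=\phi_+(V)$ on $(0,\pi)$ and $q=\phi_-(V)$ on $(\pi,2\pi)$. Let $P$ be the mean of $q$, and put $u(x)=\int_0^x(q-P)$.

At $0$, the function $q$ jumps up across an interval on which $F\ge m$. At $\pi$, it jumps down across an interval on which $F\le M$. So $u$ is a viscosity solution of $F(P+u')=V$, and $c=0$. Also
$$D:=u(\pi)=\tfrac12\Big(\int_0^\pi q-\int_\pi^{2\pi}q\Big)>0.$$

Fix $C\notin\{0,-D\}$ and $\varepsilon>0$. Choose a continuous $f$ with $\|f-(u+C)\|\le\varepsilon$ that equals $C$ near $0$ and $C+D$ near $\pi$.

For large $n$, the function $V_n=V-\lambda_nf$ crosses $m$ at a unique point $x_n$ near $0$, and crosses $M$ at a unique point $y_n$ near $\pi$. By (12),
$$L_nx_n\to A\operatorname{sgn}C,\qquad L_n(\pi-y_n)\to\rho\operatorname{sgn}(C+D).$$
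Define $q_n=\phi_+(V_n)$ on $(x_n,y_n)$ and $q_n=\phi_-(V_n)$ on $(y_n,x_n+2\pi)$. Its two jumps are the same admissible jumps as those of $q$.

Where $q_n$ and $q$ use the same branch, they differ by $O(\lambda_n^{1/2})$. Hence
$$\Delta_n:=\int_{\mathbb T}(q_n-q)=-J_1x_n-J_2(\pi-y_n)+o(1/L_n),$$
and so
$$L_n\Delta_n\to-J_2\,s,\qquad s:=2\operatorname{sgn}C+\rho\operatorname{sgn}(C+D).$$

Let $\beta\ge0$ be continuous and compactly supported in $(0,\pi)$, with $\int\beta=1$. The periodic functions
$$z_n(x)=C+\int_0^x(q_n-P-\Delta_n\beta)$$
converge uniformly to $u+C$. On the support of $\beta$, both $q_n$ and $q_n-\Delta_n\beta$ lie in $(p_2,\infty)$ for large $n$, and $F$ is increasing there. Thus $z_n$ is a subsolution of $H+\lambda_nf=0$ if $\Delta_n>0$, and a supersolution if $\Delta_n<0$.

Apply Lemma 4 and let $\varepsilon\to0$. We get $\liminf u_{\lambda_n}\ge u+C$ if $s<0$, and $\limsup u_{\lambda_n}\le u+C$ if $s>0$.

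For $\rho=1$, the number $s$ has the sign of $C$, so $u_{\lambda_n}\to u$. For $\rho=3$, it has the sign of $C+D$, so $u_{\lambda_n}\to u-D$. ∎

### 6.2. Strict quasiconvexity on the circle: proof of Theorem 3(c)

Let $\Phi(k)=ke^{-1/k}$ for $k>0$, $\Phi(0)=0$, and $\Phi(k)=ke^{-\ell(|k|)}$ for $k<0$. This is a smooth increasing bijection of $\mathbb R$. Put
$$H(x,p)=\Psi(p+\sin x),\qquad\Psi(q)=\Phi(q+q^2).$$
Then $H$ is smooth, coercive and strictly quasiconvex. The function $\cos x$ solves $H=0$, so $c=0$.

Fix $C\in(-1,1)$ and let $f=\cos x+C$. Let $q_n(x)$ be the root near $0$ of $\Psi(q)=-\lambda_nf(x)$. By (12) and monotonicity, $L_nq_n$ is uniformly bounded. It tends to $1$ where $f<0$ and to $-\rho$ where $f>0$. So the mean $\bar q_n$ satisfies
$$2\pi L_n\bar q_n\to|\{f<0\}|-\rho\,|\{f>0\}|.$$
This limit is positive for $C<C_\rho$ and negative for $C>C_\rho$, where $C_1=0$ and $C_3=-1/\sqrt2$.

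The periodic functions $z_n=f+\int_0^x(q_n-\bar q_n)$ converge uniformly to $f$. Since $\Psi$ is increasing near $0$, $z_n$ is a subsolution of $H+\lambda_nf=0$ if $\bar q_n>0$, and a supersolution if $\bar q_n<0$. Lemma 4 gives $u_{\lambda_n}\to\cos x+C_\rho$. ∎

### 6.3. Pseudoconvexity: proof of Theorem 3(d)

**The Hamiltonian.** Choose three smooth functions.

* Let $b:\mathbb T\to[0,1]$ be positive except at $0$ and $\pi$, with $b(t)=e^{-1/|t|}$ and $b(\pi+t)=e^{-\ell(|t|)}$ for small $|t|$.
* Let $\theta:\mathbb R^d\to[0,\infty)$ be convex and superlinear, with $\theta(q)=0$ for $|q|\le3$.
* Let $h\in C_c^\infty((-1,1))$ satisfy $h(r)=r$ near $0$.

For $0<\kappa\le1$ set
$$G(x,q,r)=q_1+b(x_2)q_2+\theta(q)-r-\kappa h(r)\,q_2\cos x_1.$$
There is $R\ge3$, independent of $\kappa$, such that $G=0$ and $|r|\le1$ imply $|q|\le R$. Fix $\kappa$ with $\kappa R\|h'\|\le1/2$. Then $G_r\le-1/2$ whenever $|q|\le R$ or $|r|\ge1$, and in particular at every zero of $G$.

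Hence $G(x,q,\cdot)$ has a unique zero $\widehat H(x,q)$. The function $\widehat H$ is smooth, and $G$ has the sign of $\widehat H-r$. It is coercive, since it equals $q_1+bq_2+\theta(q)$ for large $|q|$.

Because $G$ is convex in $q$, the function $\widehat H$ is quasiconvex. If $D_q\widehat H(x,q)=0$, then $q$ minimizes $G(x,\cdot,\widehat H(x,q))$, and therefore minimizes $\widehat H(x,\cdot)$. So $\widehat H$ is pseudoconvex. Define
$$H(x,p)=\widehat H(x,p-Dg(x)),\qquad g(x)=\cos x_2+\tfrac2\kappa\cos x_1.$$
Then $g$ solves $H=0$, so $c=0$. Since $G(x,-e_1,0)<0$, we have $\min_pH<0$ at every $x$. Thus $D_pH\neq0$ on $\Sigma$.

**An approximate solution.** Choose $C_\lambda\in[-1,1]$ such that $\gamma(t)=\cos t+C_\lambda$ satisfies $\int_{\mathbb T}\gamma/(b+\lambda)=0$. Define the periodic function $\varphi$ by
$$(b+\lambda)\varphi'=-\lambda\gamma,\qquad\varphi(0)=0.$$
Then $|\varphi'|\le2$, and $\|\varphi\|\to0$ by dominated convergence. Since $b\ge0$ is smooth and periodic, $|b'|\le C\sqrt b$. This gives
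$$|\varphi'|+|\varphi''|\le C\lambda(b+\lambda)^{-3/2}. \tag{13}$$

With $b,\gamma,\varphi$ evaluated at $x_2$, put
$$W=-\tfrac2\kappa\sin x_1-\varphi'\big(\kappa\gamma\sin x_1+\tfrac12\sin2x_1\big),\qquad z=g+C_\lambda+\varphi+\lambda W.$$
Let $q=D(z-g)$ and $r=-\lambda(g+C_\lambda)$. For small $\lambda$ we have $h(r)=r$ and, by (13), $|q|\le3$.

Use the identities $g+C_\lambda=\gamma+\frac2\kappa\cos x_1$ and $\kappa(g+C_\lambda)\cos x_1=\kappa\gamma\cos x_1+1+\cos2x_1$. They give
$$G(x,q,r)=\big[\lambda\gamma+(b+\lambda)\varphi'\big]+\lambda\,\partial_2W\,\big(b+\kappa\lambda(g+C_\lambda)\cos x_1\big).$$
The bracket vanishes, and the last term is $O(\lambda^{3/2})$ by (13).

Since $G_r\le-1/2$ for $|q|\le3$, it follows that
$$H(x,Dz)=r+O(\lambda^{3/2})=-\lambda z+o(\lambda).$$
Lemma 4 gives $u_\lambda=g+C_\lambda+o(1)$.

**Oscillation of $C_\lambda$.** Consider the measures $L_n\lambda_n(b+\lambda_n)^{-1}dt$ on $\mathbb T$. At distance more than $6/L_n$ from $\{0,\pi\}$ we have $b\ge e^{-L_n/2}$ for large $n$, so the mass there tends to $0$. On the two remaining intervals, rescale by $L_n$ and apply (12). This shows that the measures converge weakly to $2\delta_0+2\rho\,\delta_\pi$.

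Therefore $C_{\lambda_n}\to(\rho-1)/(\rho+1)$, which is $0$ for $\rho=1$ and $1/2$ for $\rho=3$. ∎
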